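\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[section]
\newenvironment{subproof}{\noindent{\it Subproof: }}{\hfill$\lozenge$\smallskip}

\newcommand{\cl}{{\rm cl}}
\newcommand{\del}{\backslash}
\newcommand{\W}{\mathcal{W}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Roundedness of the four-point line for triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seymour conjectured that any three elements of a $4$-connected non-binary matroid are used by a $U_{2,4}$-minor. Kahn and Coullard disproved this, and it has remained open to decide which triples are so used. Such a triple must lie in a circuit and in a cocircuit. We prove that this necessary condition is sufficient in every $3$-connected representable matroid that is neither binary nor ternary. In an arbitrary $3$-connected non-binary matroid, we prove that a triple satisfying the condition is used by a minor isomorphic to $U_{2,4}$, to the non-Fano matroid or to its dual. Ternary and non-representable exceptions do occur. As an application, we obtain a frame structure from any large set of elements no three of which are used by a $U_{2,4}$-minor.
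\end{abstract}

\maketitle

\section{Introduction}

A \textbf{triple} is a set of three elements of a matroid. A minor whose ground set contains a set $X$ is said to \textbf{use} $X$. Roundedness theorems assert that, given enough connectivity, a minor occurring somewhere in a matroid also occurs on prescribed elements. The basic case is that of $U_{2,4}$, the excluded minor for binary matroids. We write $\W^3$ for the rank-$3$ whirl and $F_7^-$ for the non-Fano matroid. Other notation follows \cite{OxleyBook}.

Bixby~\cite{Bixby} showed that each element of a connected non-binary matroid is used by a $U_{2,4}$-minor. Seymour~\cite{Seymour81} did the same for pairs in $3$-connected matroids, and conjectured the corresponding statement for triples in $4$-connected matroids. Kahn~\cite{Kahn} and Coullard~\cite{Coullard} found counterexamples. This left the problem of describing the triples that no $U_{2,4}$-minor uses; see \cite[Problem 15.9.7]{OxleyBook} and \cite{OSW}.

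Two kinds of positive results are known. The first restricts the triple: each triangle of a $3$-connected non-binary matroid is used by a $U_{2,4}$-minor (Asano, Nishizeki and Seymour~\cite{ANS}). This is a basic example of triangle-roundedness, as studied by Costalonga and Zhou~\cite{CZ}. The second allows another minor:

\begin{theorem}[Oxley \cite{Oxley87}]\label{oxley}
Let $X$ be a triple of a $3$-connected non-binary matroid $M$. Then $M$ has a $U_{2,4}$-minor using $X$, or a $\W^3$-minor having $X$ as its rim or as its set of spokes.
\end{theorem}

Theorem \ref{oxley} does not say when its first outcome holds. There is an evident necessary condition. Each triple of $U_{2,4}$ is both a circuit and a cocircuit, so a triple used by a $U_{2,4}$-minor of $M$ lies in a circuit and in a cocircuit of $M$. This explains many counterexamples to Seymour's conjecture: in a \textbf{frame matrix}, that is, a matrix with at most two non-zero entries per column, no circuit contains three unit columns. Our main result is that, for representable matroids outside the ternary class, there is no other obstruction, and that $3$-connectivity is enough.

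\begin{theorem}\label{main}
Let $M$ be a $3$-connected matroid that is representable over some field and is neither binary nor ternary. Then a triple $X$ is used by a $U_{2,4}$-minor of $M$ if and only if $X$ is contained in a circuit and in a cocircuit of $M$.
\end{theorem}

The proof relies on the next result, which holds for all matroids.

\begin{theorem}\label{general}
Let $M$ be a $3$-connected non-binary matroid and let $X$ be a triple contained in a circuit and in a cocircuit of $M$. Then $M$ has a minor using $X$ that is isomorphic to $U_{2,4}$, $F_7^-$ or $(F_7^-)^*$.
\end{theorem}

In Section \ref{sharp} we show that the last two outcomes are needed, even for $4$-connected ternary matroids, and that Theorem \ref{main} fails without representability. Since $F_7^-$ and its dual are themselves exceptions, we get:

\begin{corollary}\label{classes}
The equivalence in Theorem \ref{main} holds for all $3$-connected non-binary members of a minor-closed class if and only if the class contains neither $F_7^-$ nor $(F_7^-)^*$. In particular, it holds for the matroids representable in characteristic two, and so for near-regular matroids.
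\end{corollary}

These results reduce Seymour's question to the \emph{three-elements problem}, that of deciding whether a triple lies in a circuit, posed for $M$ and for $M^*$. Seymour~\cite{Seymour86} solved that problem for binary matroids. Geelen, Gerards and Whittle~\cite{GGW26} recently described the independent sets of size at least four, in a representable matroid, that have no triple in a circuit. Combining their work with Theorem \ref{main} gives:

\begin{corollary}\label{frame}
Let $M$ be a $5$-connected representable matroid that is neither binary nor ternary. Suppose that $Y$ is a set of $13$ elements, no three of which are used by a $U_{2,4}$-minor. Then $M$ or $M^*$ is represented by a frame matrix in which four elements of $Y$ are unit columns.
\end{corollary}

\noindent{\bf Remark: } We do not obtain a complete solution of \cite[Problem 15.9.7]{OxleyBook}. Apart from the three-elements problem, what remains is the case of a ternary or non-representable matroid with an $F_7^-$- or $(F_7^-)^*$-minor using the triple.

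\section{Proofs}

We start with the other known results that we need. Here $\lambda_M(A)=r(A)+r(E(M)-A)-r(M)$, and $\kappa_M(S,S')$ is the minimum of $\lambda_M(A)$ over $S\subseteq A\subseteq E(M)-S'$. A line $L$ is \textbf{modular} if $r(L)+r(F)=r(L\cup F)+r(L\cap F)$ for every flat $F$.

\begin{theorem}[Seymour \cite{Seymour81}]\label{seymour}
In a $3$-connected non-binary matroid, each set of at most two elements is used by a $U_{2,4}$-minor.
\end{theorem}

\begin{theorem}[Tutte's Linking Theorem, in the form of \cite{GGW07}; see {\cite[Section 8.5]{OxleyBook}}]\label{linking}
If $S$ and $S'$ are disjoint subsets of $E(M)$, then $M$ has a minor $N$ on $S\cup S'$ with $N|S=M|S$, $N|S'=M|S'$ and $\lambda_N(S)=\kappa_M(S,S')$.
\end{theorem}

\begin{theorem}[Kapadia {\cite[Theorem 1.2]{Kapadia}}]\label{kapadia}
A $3$-connected matroid with a modular $4$-point line is ternary, is quaternary, or has an $F_7$-minor.
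\end{theorem}

\begin{theorem}[Geelen, Gerards and Whittle {\cite[Theorem 1.1]{GGW26}}]\label{ggw}
Let $Y$ be an independent set with $|Y|\ge4$ in a vertically $5$-connected representable matroid $M$. If no circuit contains three elements of $Y$, then $M$ is represented by a frame matrix in which the elements of $Y$ are unit columns.
\end{theorem}

From now on $X=\{a,b,c\}$. We say that $X$ is \textbf{even} in $M$ if no $U_{2,4}$-minor of $M$ uses $X$. This property passes to the dual and to minors using $X$. An \textbf{$X$-whirl} is a copy of $\W^3$ whose set of spokes is $X$. Its only triangles consist of two spokes and one rim element. The dual of a copy of $\W^3$ with rim $X$ is an $X$-whirl. Whenever we write a minor as $M/Z\del W$, we take $Z$ independent and $W$ coindependent.

Let $C$ be a circuit and let $t\in\cl(C)-C$ be a non-loop. The dual of $M|(C\cup t)$ is a loopless matroid of rank two. Hence the series classes of $M|(C\cup t)$ are $\{t\}$ and at least two sets partitioning $C$, which we call the \textbf{$t$-parts} of $C$. The circuits of $M|(C\cup t)$ containing $t$ are the sets $(C-P)\cup t$, where $P$ is a $t$-part. Four elements from different series classes form the ground set of a $U_{2,4}$-minor. In particular, if $X$ is even and $X\subseteq C$, then $X$ meets at most two $t$-parts.

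The following lemma is the key step for both theorems.

\begin{lemma}\label{unique}
Suppose that $X$ is even in $M$, that $X$ lies in a circuit of $M$, and that $N=M/Z\del W$ is an $X$-whirl. Then, by contracting a subset of $Z$ and deleting a subset of $W$, we obtain a matroid in which exactly one circuit contains $X$, and this circuit is spanning.
\end{lemma}

\begin{proof}
We may assume that contracting any element of $Z$, or deleting any element of $W$, leaves no circuit containing $X$. Let $R$ be the rim of $N$ and let $C$ be any circuit containing $X$. Our assumption gives
\[
W\subseteq C,\qquad Z\cap C=\emptyset,\qquad Z\subseteq\cl(C).
\]
Since $X\cup Z$ is a basis, $C$ is spanning. For $z\in Z$, no circuit contains $X\cup z$, so each $z$-part of $C$ meets $X$. Hence $C$ has exactly two $z$-parts, and each of them forms a circuit with $z$.

Suppose that another circuit $C'$ contains $X$. All that we said applies to $C'$. So $C$ and $C'$ have the same size and differ only in the $3$-element set $R$. Thus $C'=(C-y)\cup t$ with $y,t\in R$, and $\{y\}$ is a $t$-part of $C$. Any $t$-part $P$ avoiding $X$ gives a circuit $(C-P)\cup t$ containing $X$, so $P$ consists of a single element of $R$. If $X$ were inside one $t$-part $P$, then $(C-P)\cup t$ would be a circuit contained in the independent set $R$. So $X$ meets exactly two $t$-parts, $A$ and $B$. We may assume that $a\in A$ and $b,c\in B$.

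We check that each $z\in Z$ lies in $\cl(A)$ or in $\cl(B)$. Let $P$ be the $z$-part of $C$ that avoids $y$. The circuit $P\cup z$ is contained in $C'\cup z$, so $P$ is also a $z$-part of $C'$. Therefore $(C-P)\cup z$ and $(C'-P)\cup z$ are distinct circuits. Eliminating $z$, we get a circuit in $(C-P)\cup t$, which must contain $t$. So $P$ is contained in one $t$-part of $C$. As $P$ meets $X$, this part is $A$ or $B$, as required.

Put $U=B\cup(Z\cap\cl(B))$ and $U'=(C-B)\cup t\cup(Z-\cl(B))$. Since $A\subseteq C-B$ and $(C-B)\cup t$ is a circuit, $C-B$ spans $U'$. Hence
\[
r(U)+r(U')\le|C|=r(M)+1 .
\]
The set $U\cup U'$ is spanning and contains every element of $M$ except, possibly, the element $u$ of $R-\{y,t\}$. So $N\del u$ is a minor of $M|(U\cup U')$. As $\{b,c\}\subseteq U$ and $\{a,y,t\}\subseteq U'$, we get $\lambda_{N\del u}(\{b,c\})\le1$. But $\{a,y,t\}$ is a basis of $N$, so $\lambda_{N\del u}(\{b,c\})=2$, a contradiction.
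\end{proof}

\begin{lemma}\label{binary}
Suppose that $X$ is even in $M$, that exactly one circuit $C$ contains $X$, and that $C$ is spanning. If $M$ has no $X$-whirl as a minor, then $M$ is binary.
\end{lemma}

\begin{proof}
Suppose that $M$ is non-binary. After deleting loops, $M$ is connected. Its decomposition along $2$-sums has a $3$-connected non-binary term $M_0$. So there is a partition $(E_e:e\in E(M_0))$ of $E(M)$ such that $M$ is obtained from $M_0$ by $2$-summing, at each $e$, a connected matroid on $E_e\cup e$. (If $|E_e|=1$, this just relabels $e$.)

No $E_e$ is spanning, since $r(M_0)\ge 2$. Hence $C$ arises from a circuit of $M_0$ by replacing each of its elements $e$ with $C\cap E_e$. Let $X_0=\{e:X\cap E_e\ne\emptyset\}$. Using the sets $C\cap E_e$ for $e\in X_0$, we can lift distinct circuits of $M_0$ containing $X_0$ to distinct circuits of $M$ containing $X$. So $X_0$ lies in only one circuit of $M_0$, and in at most one circuit of any minor of $M_0$ using it.

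A set of at most two elements of $U_{2,4}$ lies in at least two circuits. Thus $|X_0|=3$ by Theorem \ref{seymour}. It follows that $M$ has a minor isomorphic to $M_0$ in which $X$ corresponds to $X_0$. The rim of $\W^3$ lies in three circuits, so Theorem \ref{oxley} gives an $X$-whirl, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $X$ is even. By Theorem \ref{oxley} and duality, we may assume that $M$ has an $X$-whirl as a minor. We show that $M$ has an $F_7^-$-minor using $X$. For this we may drop the other hypotheses and take $M$ minor-minimal such that $X$ lies in a circuit and $M$ has an $X$-whirl $N=M/I\del J$. Let $R$ be the rim of $N$ and let $r=r(M)$.

By Lemma \ref{unique}, exactly one circuit $C$ contains $X$, and $|C|=r+1$. Put $Y=C-X$ and $Z=E(M)-C$. As $X$ is independent, $Y\neq\emptyset$. We first show that $M$ is a relaxation of a binary matroid; compare \cite{Oxley90}.

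\begin{claim}\label{relax}
$Z=I\cup R$, and $M$ is obtained from a binary matroid $B$ by relaxing the circuit-hyperplane $Z$.
\end{claim}

\begin{subproof}
For $z\in Z$ and $y\in Y$, the set $X$ lies in a unique circuit of each of $M\del z$ and $M/y$, and this circuit is spanning. By minimality and Lemma \ref{binary}, $M\del z$ and $M/y$ are binary. Since $N$, and $N/h$ for each $h\in R$, are non-binary, $Z$ avoids $J$ and $Y$ avoids $I\cup R$. So $Z=I\cup R$, which is a basis of $M$.

Let $B$ be the binary matroid on $E(M)$ that has the same fundamental circuits as $M$ with respect to the basis $C-c$. Then $M\del z=B\del z$ for all $z\in Z$. Each $r$-set other than $Z$ misses an element of $Z$. As $M\ne B$, the bases of $B$ are exactly the bases of $M$ other than $Z$.

Let $z\in Z$ and $t\in C$, and suppose that $(Z-z)\cup t$ is not a basis of $B$. As $M$ has no loops or coloops, there are $t'\in C-t$ and $z'\in Z-z$ such that $(Z-z)\cup t'$ and $(Z-z')\cup t$ are bases of $M$, and so of $B$. Exchanging $t'$ in the first for an element of the second yields $Z$ or $(Z-z)\cup t$, and neither is a basis of $B$. Thus every set $(Z-z)\cup t$ is a basis of $B$, and $Z$ is a circuit-hyperplane of $B$.
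\end{subproof}

Regard the elements of $B$ as vectors over $GF(2)$. For each vector $v$ in the span of $Z$, there is a unique partition $\pi(v)$ of $Z$ into two sides, one possibly empty, each with sum $v$. The sum of an even number of elements of $C$ is such a vector. For a $3$-subset $T$ of $Z$, the vector $v$ is spanned by $Z-T$ if and only if $T$ lies in one side of $\pi(v)$.

The common refinement of $\pi(a+b)$ and $\pi(a+c)$ has at most four non-empty \emph{classes}, and it also refines $\pi(b+c)$. The elements $a,b,c$ are pairwise non-parallel in $B/(Z-T)$ if and only if $T$ meets three classes. This happens for $T=R$, because $X$ is a basis of $B/I$. So there are three or four classes.

Suppose that, for some $y\in Y$, a side of $\pi(y+a+b+c)$ meets three classes. Choose $T$ in that side meeting three classes. Then the restriction of $B/(Z-T)$ to $T\cup X\cup y$ is a Fano plane with $T$ as a line. By \ref{relax}, the same restriction of $M/(Z-T)$ is isomorphic to $F_7^-$, and we are done. So we may assume:

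\begin{claim}\label{sides}
For each $y\in Y$, each side of $\pi(y+a+b+c)$ meets at most two classes.
\end{claim}

If there are four classes, then each side in \ref{sides} is a union of two classes. So $y+a+b+c$ is $a+b$, $a+c$ or $b+c$. Then $y$ is parallel to an element of $X$, which is impossible in the circuit $C$.

Hence there are three classes. Each is a side of one of $\pi(a+b)$, $\pi(a+c)$ and $\pi(b+c)$. Name them $Z_a,Z_b,Z_c$ so that $Z_x$ and $X-x$ have the same sum. Let $F_x=\cl_B(Z_x\cup(X-x))$. Then $r_B(F_x)\le|Z_x|+1<r$.

Let $y\in Y$. By \ref{sides}, each side of $\pi(y+a+b+c)$ misses a class, which the other side contains. So one side has the form $Z_{x'}\cup L$ with $L\subseteq Z_x$, for distinct $x,x'\in X$. Then $y+x'$ is the sum of $L$, and $y\in F_x$. Thus each element of $Y$ lies in at least one of $F_a,F_b,F_c$, while each element of $X$ lies in at least two. As $C$ is a spanning circuit of $B$, each $C\cap F_x$ is independent. Therefore
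\[
r+4=|Y|+6\le\sum_{x\in X}|C\cap F_x|\le\sum_{x\in X}(|Z_x|+1)=r+3,
\]
a contradiction.
\end{proof}

We now turn to represented matroids. We identify elements with vectors and write $\spn{A}$ for the span of $A$. Duals and minors carry the usual induced representations; in particular, $M/Z\del W$ is represented in the quotient by $\spn{Z}$.

A circuit $K$ supports a linear dependency $\sum_{e\in K}\alpha_ee=0$, unique up to a scalar. For $x,x'\in K$ put $\rho_K(x,x')=\alpha_x/\alpha_{x'}$. The pair $\{x,x'\}$ is \textbf{harmonic} if the ratios $\rho_K(x,x')$, over all circuits $K$ containing it, are equal up to sign. This is not affected by scaling vectors. Each circuit of a minor extends to a circuit of $M$ with the same ratios, so a harmonic pair stays harmonic in minors using it. We also use that, if $e\in K-\{x,x'\}$ or $e\notin\cl(K)$, then $K-e$ is a circuit of $M/e$ with the same ratio for $x$ and $x'$.

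\begin{lemma}\label{ratio}
If $X$ is even in a represented matroid $M$ and lies in exactly one circuit $C$, then each pair in $X$ is harmonic.
\end{lemma}

\begin{proof}
Take a counterexample with $|E(M)|$ minimum, and say that $\rho_K(a,b)\neq\pm\rho_C(a,b)$ for a circuit $K$. Then $c\notin K$. Contracting an element of $C-X$, or deleting an element outside $C$, preserves the hypotheses. So, by minimality, $C-X$ is disjoint from $K$ and contained in $\cl(K)$. Hence $c\in\cl(K)$.

Suppose that a $c$-part $P$ of $K$ avoids $\{a,b\}$. Then $(K-P)\cup c=C$, so $C=X$ and $P=K-\{a,b\}$. As $X$ is even, $\{a\}$ and $\{b\}$ are not both $c$-parts. So $\{a,b\}$ is a $c$-part and $P\cup c$ is a circuit. The dependency on $K$ is a combination of those on $C$ and on $P\cup c$. Thus $\rho_K(a,b)=\rho_C(a,b)$, a contradiction.

So $K$ has exactly two $c$-parts, $A\ni a$ and $B\ni b$, and both $A\cup c$ and $B\cup c$ are circuits. No two elements of $X$ are parallel, so each of $A$ and $B$ has an element outside $C$. Deleting one of these elements at a time, we get from minimality that $\rho_{A\cup c}(a,c)=\pm\rho_C(a,c)$ and $\rho_{B\cup c}(b,c)=\pm\rho_C(b,c)$. Cancelling $c$ between the two dependencies gives
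\[
\rho_K(a,b)=-\rho_{A\cup c}(a,c)/\rho_{B\cup c}(b,c)=\pm\rho_C(a,b),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{local}
If $\{x,x'\}$ is not harmonic in $M$, then it is not harmonic in some $U_{2,4}$-minor of $M$ using it. Consequently, a pair is harmonic in $M$ if and only if it is harmonic in $M^*$.
\end{lemma}

\begin{proof}
Take $M$ minor-minimal with $\{x,x'\}$ not harmonic, and let $K$ and $K'$ be any circuits with $\rho_K(x,x')\ne\pm\rho_{K'}(x,x')$. By minimality, $K\cup K'=E(M)$, $K\cap K'=\{x,x'\}$, and both circuits are spanning. No third circuit contains $\{x,x'\}$: its ratio would differ up to sign from that of $K$, say, and it would then equal $K'$. If $|K|=3$, then $M\cong U_{2,4}$. So suppose that $|K|=|K'|\ge4$.

Let $t\in K'-K$. A $t$-part of $K$ avoiding $\{x,x'\}$ would give a third circuit containing this pair. So $K$ has exactly two $t$-parts, $S_t\ni x$ and $K-S_t\ni x'$. Scale the vectors so that $\sum_{e\in K}e=0$. Since $t$ is spanned by each of its two parts, we may also scale so that $t=\sum_{e\in S_t}e$. These relations, for $t\in K'-K$, together with the one on $K$, span all dependencies of $M$.

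Suppose that the sets $S_t$ form a chain. The smallest of them has an element $e\neq x$, since no such $t$ is parallel to $x$. Then $x$ and $e$ have the same coefficient in every dependency. This is impossible, as $x\in K'$ and $e\notin K'$. So some $S_t$ and $S_{t'}$ are incomparable. We have
\[
t+t'-\sum_{e\in S_t\cap S_{t'}}e+\sum_{e\in K-(S_t\cup S_{t'})}e=0 .
\]
Up to a scalar, this is the only dependency on $K\cup\{t,t'\}$ vanishing on the non-empty sets $S_t-S_{t'}$ and $S_{t'}-S_t$. Hence its support is a circuit. This circuit contains $x$, $x'$ and $t$, so it is $K'$. Then $\rho_{K'}(x,x')=-\rho_K(x,x')$, a contradiction.

For the last assertion, represent $U_{2,4}$ by $x=(1,0)$, $x'=(0,1)$, $(1,1)$ and $(1,\gamma)$. Both in this matroid and in its dual, $\{x,x'\}$ is harmonic exactly when $\gamma=-1$.
\end{proof}

A represented copy of $\W^3$ is \textbf{bad} if $X$ is its rim or its set of spokes and some pair in $X$ is not harmonic in it. The next two lemmas give a version of Theorem \ref{oxley} that keeps track of ratios.

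\begin{lemma}\label{plane}
Let $M$ be a represented matroid with basis $X$ whose ground set is not the union of two lines. If $X$ is even and some pair in $X$ is not harmonic, then $M$ has a bad $\W^3$-restriction.
\end{lemma}

\begin{proof}
We may assume that $M$ is simple and that $\{a,c\}$ is not harmonic. Take coordinates with respect to $X$, and call an element \emph{generic} if it has no zero coordinate. All ratios below are for the pair $(a,c)$.

Suppose that no element is generic. For $x\in X$, let $H_x=\cl(X-x)-X$. Each $H_x$ is non-empty, since two lines do not cover $E(M)$. The circuits containing $\{a,c\}$ are the sets $\{a,c,h_b\}$ and $\{a,c,h_a,h_c\}$ with $h_x\in H_x$. So, for some choice of $h_a,h_b,h_c$, the ratios of these two circuits are not equal up to sign. Then $h_a,h_b,h_c$ are not collinear, and together with $X$ they form a bad $\W^3$.

Now suppose that there is a generic element. For each generic $p$, the set $X$ is an even triangle of the rank-$2$ matroid $M/p$. So every element of $M$ lies on one of the lines $pa$, $pb$, $pc$.

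We check that each circuit $K\supseteq\{a,c\}$ has, up to sign, the ratio of $X\cup p$ for some generic $p$. If $K$ contains a generic $p$, then $K=\{a,c,p,v\}$ with $v$ on the line $pb$, and $K$ has the ratio of $X\cup p$. Otherwise, scale so that some generic element is $(1,1,1)$. The non-generic elements outside $X$ are then among $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$, so $K$ has ratio $\pm1$, as required.

Hence there are generic $p$ and $p'$ such that the ratios of $X\cup p$ and $X\cup p'$ are not equal up to sign. Then $p'$ is not on $pb$, and we may assume that it is on $pa$. Let $q$ be an element on neither $pa$ nor $bc$. It lies on $pb$ or $pc$, and on $p'b$ or $p'c$. As $q\notin\{b,c\}$, we may assume, swapping $p$ and $p'$ if necessary, that it lies on $pb$ and $p'c$. Then $X\cup\{p,p',q\}$ forms a bad $\W^3$ with rim $X$.
\end{proof}

In the next proof we uncross separations in a standard way; see \cite{BC,GGW07} for similar arguments.

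\begin{lemma}\label{whirl}
Let $M$ be a $3$-connected represented matroid. If $X$ is even and some pair in $X$ is not harmonic, then $M$ has a bad $\W^3$-minor.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, the statement is self-dual, and we may assume that $\{a,c\}$ is not harmonic in a $U_{2,4}$-minor $N$ on $\{a,c,e,e'\}$. As $X$ is even, $b\notin E(N)$.

Take a standard matrix for $M$ having one for $N$ as a submatrix. In its fundamental graph, which is connected, take a shortest path from $b$ to $E(N)$. If $b$ has no neighbour in $E(N)$, then pivoting on the first edge of the path leaves the submatrix unchanged and brings $b$ closer to $E(N)$. So $M$ has a connected minor $N_1=M/Z\del W$ on $E(N)\cup b$ such that $N_1\del b$ or $N_1/b$ is the represented matroid $N$. Since $X$ is even, $b$ is in a parallel or series pair of $N_1$ with $a$ or $c$, say with $c$.

Put $S=\{b,c\}$ and $S'=\{a,e,e'\}$. Then $\kappa_M(S,S')=2$, and this is the only further use of $3$-connectivity. So we may assume that contracting any element of $Z$, or deleting any element of $W$, decreases $\kappa_M(S,S')$. As $\lambda_{N_1}(S)=1$, we have $Z\cup W\neq\emptyset$.

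Call $B$ a \emph{cut} if $S\subseteq B\subseteq E(M)-S'$ and $\lambda_M(B)=2$. By submodularity, unions and intersections of cuts are cuts. If $x\notin B$ and both $B$ and $B\cup x$ are cuts, then
\begin{equation}\label{guts}
x\in\cl(B)\iff x\in\cl\big(E(M)-(B\cup x)\big),
\end{equation}
and the same holds for $\cl^*$. Such a cut $B$ is \emph{tight at $x$} if either $x\in Z\cap\cl(B)$ or $x\in W\cap\cl^*(B)$. By our assumption, each $x\in Z\cup W$ has a tight cut.

\begin{claim}\label{triangle}
We may assume that $T:=S\cup x$ is a triangle for some $x\in Z$.
\end{claim}

\begin{subproof}
Choose $x$ and a cut $B$ tight at $x$ with $|B|$ minimum. Suppose that $y\in B-S$, and let $B'$ be tight at $y$. Both $B\cap B'$ and $(B\cap B')\cup y=B\cap(B'\cup y)$ are cuts. The complement of the latter contains that of $B'\cup y$. By \eqref{guts} or its dual, $B\cap B'$ is tight at $y$, a contradiction. So $B=S$. By duality we may assume that $x\in Z\cap\cl(S)$. The set $S$ is independent, $x$ is not a loop, and neither $b$ nor $c$ is a loop of $M/x$. So $T$ is a triangle.
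\end{subproof}

In particular, $b$ and $c$ are parallel in $N_1$, and $r(M/Z)=2$. Now choose $z\in Z$ and a cut $B$ tight at $z$ with $|B|$ maximum. Then $Z\subseteq B\cup z$. Indeed, if $z'\in Z-(B\cup z)$ and $B'$ is tight at $z'$, then so is the larger cut $B\cup z\cup B'$. Let $A=E(M)-(B\cup z)$ and $L=\spn{A}\cap\spn{B}$. By \eqref{guts}, $L$ is a $2$-dimensional space containing $z$.

\begin{claim}\label{quotient}
$r(A)=3$ and, in $\spn{A}/\spn{z}$, the vectors $a,e,e'$ together with the point $L/\spn{z}$ in place of $c$ represent $N$.
\end{claim}

\begin{subproof}
As $\spn{Z}\subseteq\spn{B}$, the images of $\spn{A}$ and $\spn{B}$ in the quotient by $\spn{Z}$ meet in the image of $L$. This quotient has dimension two and is spanned by $a$ and $e$. So the image of $c$, which is non-zero, lies in the image of $L$. Hence $\spn{A}\cap\spn{Z}=L\cap\spn{Z}=\spn{z}$. Thus $\spn{A}/\spn{z}$ maps isomorphically onto the quotient, and $L/\spn{z}$ maps to the point spanned by $c$.
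\end{subproof}

We have $\kappa_M(S,A\cup z)=2$. By Theorem \ref{linking}, there is $Y\subseteq B-S$ such that contracting $Y$ preserves the ranks of $S$ and $A\cup z$ and makes $A\cup z$ span $S$. Identify $\spn{A}$ with its image in the quotient by $\spn{Y}$. As $Y\subseteq B$, the images of $\spn{A}$ and $\spn{B}$ meet in $L$. So $T$ is a triangle of $M/Y$ spanning $L$.

Let $M'=(M/Y)|(A\cup z\cup T)$. By \ref{quotient}, $M'$ has rank three and no element of $S'$ lies in $L$. So $X$ is a basis of $M'$. One of $b$ and $c$ is not parallel to $z$, so, by \ref{quotient} again, $\{a,b\}$ or $\{a,c\}$ is not harmonic in $M'$.

Finally, let $A'$ be the set of elements of $A$ outside $L$. Since $S'\subseteq A'$, we have $\lambda_M(A')\ge2$. The complement of $A'$ lies in $\spn{B}$, so $L\subseteq\spn{A'}$ and $r(A')=3$. If two lines covered $E(M')$, then one of them would contain two elements of $T$ and the other would contain $A'$, which is impossible. Now Lemma \ref{plane} applies to $M'$.
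\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity was observed in the introduction. Suppose that $X$ lies in a circuit and in a cocircuit but is even. Fix a representation of $M$ over a field $\mathbb F$. By Theorem \ref{general}, $M$ has an $F_7^-$- or $(F_7^-)^*$-minor. So $\mathbb F$ does not have characteristic two and $M$ is not quaternary.

We claim that each pair in $X$ is harmonic. Otherwise, Lemma \ref{whirl} gives a bad $\W^3$-minor $N$, and by duality we may assume that $N$ is an $X$-whirl. Lemma \ref{unique} gives a minor of $M$ that has the represented matroid $N$ as a minor and in which $X$ lies in exactly one circuit. This contradicts Lemma \ref{ratio}.

Scale $c$ so that all ratios $\rho_K(a,c)$ are $\pm1$. Extend $M$ to $M^+$ by adding those of the vectors $a+c$ and $a-c$ that are not parallel to an element of $M$. Then $M^+$ is $3$-connected, and the line $L$ through $a$ and $c$ has exactly four points.

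Suppose that $L$ is not modular. Then some flat $F$ of $M^+$ is disjoint from $L$, while $\spn{F}\cap\spn{L}$ is spanned by a single vector $v=\alpha a+\gamma c$ with $\alpha\gamma\ne0$. A minimal subset of $F$ spanning $v$ forms, with $a$ and $c$, a circuit of $M$ with ratio $\alpha/\gamma$. So $\alpha=\pm\gamma$, and $v$ is parallel to an element of $L$. This element belongs to $F$, a contradiction.

Hence Theorem \ref{kapadia} applies to $M^+$. This matroid is not quaternary, and it has no $F_7$-minor because of the characteristic of $\mathbb F$. So $M^+$ is ternary, and so is $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frame}]
By Theorem \ref{main}, each triple in $Y$ lies in no circuit of $M$ or in no circuit of $M^*$. Every $2$-colouring of the triples of a $13$-element set has a monochromatic $4$-element subset~\cite{MR}. So, up to duality, some $4$-subset $Y'$ of $Y$ has no triple in a circuit of $M$. As $M$ is $5$-connected with at least $13$ elements, $Y'$ is independent and $M$ is vertically $5$-connected. The result follows from Theorem \ref{ggw}.
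\end{proof}

\section{Sharpness}\label{sharp}

We construct non-binary matroids in which $X$ lies in a circuit and in a cocircuit and yet is even.

First we give ternary examples. Let $a,b,c$ be independent vectors over $GF(3)$, let $p=-(a+b+c)$ and let $\Pi=\spn{X}$. The set
\[
\Phi=\{a,\ b,\ c,\ p,\ a+b,\ a+c,\ b+c\}
\]
represents $F_7^-$. For $i=1,2$, let $G_i$ be a graph with a $4$-cycle $Q_i$. Represent $M(G_1)$ and $M(G_2)$ by signed incidence vectors in spaces that meet exactly in $\Pi$. Do this so that the edges of $Q_1$ are $a,b,c,p$ in cyclic order, and those of $Q_2$ are $a,c,b,p$ in cyclic order. Let $M$ be the matroid on the union of the two sets of vectors.

For $S\subseteq E(M)$, the space $\spn{S}\cap\Pi$ is the sum of the spaces $\spn{S\cap E(G_i)}\cap\Pi$. Each of these is spanned by differences of vertices of $Q_i$, and so by members of $\Phi$. Suppose that $M/Z\del W\cong U_{2,4}$ has ground set $X\cup e$. Then $\spn{Z}\cap\Pi$ is spanned by a vector with no zero coordinate with respect to $X$, which must be $p$. So $\spn{Z\cup e}\cap\Pi$ contains $p$ and another member of $\Phi$, and therefore contains $a$, $b$ or $c$. That element is a loop of $M/(Z\cup e)$, a contradiction. Hence $X$ is even.

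Assume now that $G_1$ has two disjoint paths joining the two pairs of opposite vertices of $Q_1$. Assume also that $G_2$ has a path, otherwise disjoint from $Q_2$, joining the ends of the path formed by $a$ and $c$. Contracting each of the three paths to an edge gives the minor $\Phi$. So $M$ is non-binary, and $X$ lies in a circuit and in a cocircuit.

Take $G_1=K_n$, and let $G_2$ be $Q_2$ with the appropriate diagonal. Then $M$ is a single-element extension of $M(K_n)$. For $n=4$ it is $F_7^-$, which, with its dual, completes the proof of Corollary \ref{classes}. For large $n$ it shows that no amount of vertical connectivity removes the exceptions.

Next take $G_1\cong G_2\cong K_{4,4}$. We check that $M$ is $4$-connected. No edge outside $Q_i$ lies in $\Pi$, so $M$ has no circuit with fewer than four elements. Suppose that $(A,B)$ is a partition of $E(M)$ with $\lambda_M(A)\le2$ and $|A|,|B|>\lambda_M(A)$. Since $M(K_{4,4})$ is $4$-connected, for each $i$ one of $A$ and $B$ contains at most two edges of $G_i$, and the other spans $E(G_i)$. They cannot both span $\Pi$, so one of them, say $B$, spans $M$. Then $\lambda_M(A)=r(A)\ge\min\{|A|,3\}$, a contradiction. So Theorem \ref{main} does not extend to ternary matroids even under the connectivity hypothesis of Seymour's conjecture. We do not know whether it does for $5$-connected ternary matroids.

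Finally, we use a relaxation, in the spirit of \cite{Kahn}, to show that representability is needed in Theorem \ref{main}. Let $M$ be obtained from $AG(3,2)$ by relaxing a circuit-hyperplane $H$, and let $X\subseteq E(M)-H$. Then $M$ is $3$-connected and non-binary. The set $E(M)-H$ is a circuit, and adding any element of $H$ to it gives a cocircuit. For $x\notin H$ we have $M/x\cong F_7$, so $M$ is not ternary. For $h\in H$, the matroid $M\del h$ is binary. Hence a $U_{2,4}$-minor of $M$ is obtained by contracting two elements of $H$ and deleting none of them. It then uses the other two elements of $H$, and so does not use $X$.

\end{document}
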